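\documentclass[reqno,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{The uniqueness threshold of the XY and Heisenberg models on graphs of large maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for large $\Delta$ the classical XY and Heisenberg models have a unique Gibbs measure on every graph of maximum degree $\Delta$ whenever $(\Delta-1)\theta(\beta)\le 1-e^{-c\Delta}$, where $\theta(\beta)$ is the correlation across an isolated edge. On the $\Delta$-regular tree uniqueness fails once $(\Delta-1)\theta(\beta)>1$, so the tree is the worst case up to an exponentially small error. We also show that every spin $O(N)$ model has a unique Gibbs measure above the mean-field temperature.
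\end{abstract}

\section{Introduction}

The spin $O(N)$ model is the basic model of a magnet with a continuous symmetry. Its spins take values in the unit sphere $S\subset\R^N$. For $N=2$ it is called the \emph{XY model} and for $N=3$ the \emph{classical Heisenberg model}.

Let $G=(V,E)$ be a countable simple graph of bounded degree, with a sign $J_{uv}\in\{-1,1\}$ on each edge, and let $\beta>0$. The \emph{ferromagnet} has all signs equal to $1$. For a finite set $\Lambda\subseteq V$ and a \emph{boundary condition} $\tau:V\setminus\Lambda\to S$, let $\mu_\Lambda^\tau$ be the probability measure on $S^\Lambda$ with density proportional to
\[
\exp\Big(\beta\sum_{uv\in E,\ \{u,v\}\cap\Lambda\ne\emptyset}J_{uv}\,\sigma_u\cdot\sigma_v\Big),
\]
where $\sigma=\tau$ outside $\Lambda$. A \emph{Gibbs measure} is a probability measure on $S^V$ whose conditional distributions on finite sets are the measures $\mu_\Lambda^\tau$. By compactness one always exists, and the question is for which $\beta$ there is only one.

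Write $\langle\cdot\rangle$ for the uniform average over $S$ and, for any unit vector $e$, put
\[
Z(t)=\langle \exp(t\,e\cdot\sigma)\rangle,\qquad \theta(t)=\frac{Z'(t)}{Z(t)}=\frac tN-\frac{t^3}{N^2(N+2)}+O(t^5).
\]
Pemantle and Steif~\cite{PS} proved that the ferromagnet on the infinite $\Delta$-regular tree has more than one Gibbs measure when $(\Delta-1)\theta(\beta)>1$. We call the solution $\beta_c$ of $(\Delta-1)\theta(\beta_c)=1$ the \emph{tree threshold}.

It is a well known problem to decide for which spin systems the regular tree is the worst case for uniqueness among all graphs of maximum degree $\Delta$. For the Ising model this follows from Fisher's self-avoiding walk bound~\cite{Fisher}. For the hard-core model it was conjectured by Sokal~\cite{Sokal} and proved by Weitz~\cite{Weitz}. Both arguments use that there are only two spin values, and Sly~\cite{Sly} constructed a system with more values for which the statement is false.

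For $O(N)$ models much less is known. Simon~\cite{Simon} and Aizenman and Simon~\cite{AS} proved that ferromagnets have no long-range order when $\beta\Delta<N$, that is, above the mean-field temperature. For the XY ferromagnet the Lieb--Rivasseau inequality~\cite{Lieb,Riv} gives a better bound. These results concern the two-point function, and do not compare arbitrary boundary conditions. Uniqueness has been obtained from Dobrushin's criterion, with the mean-field bound weakened by a numerical factor~\cite{Levin}. Bauerschmidt and Bodineau~\cite{BB} proved a log-Sobolev inequality when the spectrum of the coupling matrix lies in an interval of length less than $N$, which on general graphs requires $2\beta\Delta<N$. To our knowledge, even the leading term of the worst-case uniqueness threshold of the Heisenberg model had not been determined. Our main result determines it to all orders in $1/\Delta$.

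\begin{main}
Let $N\in\{2,3\}$. There exist $c>0$ and $\Delta_0$ such that the following holds. If $\Delta\ge\Delta_0$ and
\[
(\Delta-1)\theta(\beta)\le 1-e^{-c\Delta},
\]
then the $O(N)$ model has a unique Gibbs measure on every graph of maximum degree at most $\Delta$, for every choice of signs.
\end{main}

Hence the infimum of the values of $\beta$ at which uniqueness fails on some graph of maximum degree $\Delta$ lies within $e^{-\Omega(\Delta)}$ of
\[
\beta_c=\frac N{\Delta-1}+\frac{N^2}{(N+2)(\Delta-1)^3}+\cdots.
\]
We do not prove that the two numbers are equal. Section~\ref{sec:remarks} explains where the exponentially small window comes from.

The first step of the proof works for every $N$. It removes the numerical factor from Dobrushin's criterion.

\begin{theorem}\label{thm:mf}
Let $N\ge2$. Consider the $O(N)$ model on a countable set $V$ with formal density $\exp(\sum_{\{u,v\}}\beta_{uv}\sigma_u\cdot\sigma_v+\sum_vg_v\cdot\sigma_v)$, where $\beta_{uv}\in\R$ and $g_v\in\R^N$. If $\sup_v\sum_u|\beta_{uv}|<N$, then there is a unique Gibbs measure. The constant $N$ cannot be increased.
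\end{theorem}

\subsection{Connections with computer science}

For two-state systems the tree threshold is also the threshold for efficient counting and sampling on graphs of bounded degree, see~\cite{Weitz,SS,MS}. With more states, results of this kind on general graphs are very recent. Mizgerd~\cite{Miz} proved rapid mixing for proper colorings with $\Delta+2$ colors, and Boban et al.~\cite{Boban} proved optimal mixing for colorings and the anti-ferromagnetic Potts model within any fixed factor of the tree threshold, for large degree.

We prove the Main Theorem in the form used in that literature. Theorem~\ref{thm:ssm} gives \emph{strong spatial mixing}, and Propositions~\ref{prop:contraction} and~\ref{prop:paths} bound the total influence of a spin under every boundary condition. We do not pursue algorithmic consequences here.

\subsection{Approach}

We change the spin at a vertex one edge at a time and follow the effect along self-avoiding paths, as in~\cite{GMP,Weitz,GK}. With more than two spin values, different pairs of spins lead to different boundary conditions further along the path. We therefore measure influence by a Lipschitz constant, which treats each pair separately. For the Euclidean distance on $S$ this loses nothing on a tree without fields: each edge contributes exactly $\theta(\beta)$.

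In general the contribution of an edge depends on the marginal distribution at its far end. As the degree tends to infinity these marginals approach densities proportional to $e^{h\cdot\sigma}$. For these we prove a sharp inequality with a remainder term, and then we transfer it to finite degree. The technique of passing to infinite degree and transferring back is used in~\cite{BBBR} for the anti-ferromagnetic Potts model on the regular tree.

The main difficulty is that cycles through a vertex distort its marginal, and this can make the contribution of an edge larger than $\theta(\beta)$. We bound this loss by the total weight of those cycles times $2(N-1)/(N+2)$. The same cycles also give a gain, since a self-avoiding path cannot close them. For $N\le3$ the gain exceeds the loss.

\subsection*{Organization}

In Section~\ref{sec:setup} we set up the recursion, state two propositions and deduce the Main Theorem from them. That section ends with the infinite-degree inequality and the proof of Theorem~\ref{thm:mf}. The two propositions are proved in Sections~\ref{sec:contraction} and~\ref{sec:paths}.

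\section{Setup and proof outline}\label{sec:setup}

We write $d=\Delta-1$ and let $B$ be the closed unit ball of $\R^N$. Lipschitz constants on $S$ refer to the Euclidean distance of $\R^N$. For a unit vector $e$ we abbreviate $\sigma^e=e\cdot\sigma$.

Except in Lemma~\ref{lem:variance} and Theorem~\ref{thm:mf}, we assume that $N\in\{2,3\}$, that $d$ is large and that $d\theta(\beta)\le1$. We write $\theta=\theta(\beta)$. Then
\begin{equation}\label{eq:beta}
\beta\Delta\le N+O(1/d)\le4 .
\end{equation}
The letters $c,C$ and the notation $O(\cdot)$ refer to positive constants that depend only on $N$ and may change from line to line. Two further constants $K,L\ge1$ will be fixed before $d$ is chosen. The notation $o(1)$ refers to $d\to\infty$ with $K,L$ fixed, and is uniform in everything else.

\subsection{A quantitative form of the main result}

\begin{theorem}\label{thm:ssm}
There is a constant $K\ge 1$ such that the following holds for all large $d$, with $\delta=\exp(-d/(4000K))$. Suppose that $d\theta\le e^{-2\delta}$ and that $G$ has maximum degree at most $d+1$. Let $\Lambda$ be finite, $v\in\Lambda$ and $n\ge1$. If two boundary conditions $\tau,\tau'$ agree within distance $n$ of $v$, then the laws of $\sigma_v$ under $\mu_\Lambda^\tau$ and $\mu_\Lambda^{\tau'}$ are at total variation distance at most $C\delta^{-2}e^{-\delta n}$.
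\end{theorem}

This implies the Main Theorem. Indeed, $1-e^{-c\Delta}\le e^{-2\delta}$ for $c=1/(8000K)$ and large $d$. Let $\Lambda_0$ be finite and let $\Lambda$ consist of the vertices within distance $n$ of it. Couple the spins in $\Lambda_0$ one by one, adding each coupled spin to the boundary condition. For any $\tau,\tau'$ the two laws on $\Lambda_0$ are then at distance at most $C|\Lambda_0|\delta^{-2}e^{-\delta n}$. Letting $n\to\infty$ shows that any two Gibbs measures agree on $\Lambda_0$.

\subsection{Instances and their marginals}

An \emph{instance} $I$ consists of a finite signed graph $H$ of maximum degree at most $\Delta$ and fields $g_v\in\R^N$ with $|g_v|\le\beta(\Delta-\deg_Hv)$. It defines a probability measure with density
\[
\frac1{\mathcal Z(I)}\exp\Big(\beta\sum_{uv\in E(H)}J_{uv}\sigma_u\cdot\sigma_v+\sum_{v\in V(H)}g_v\cdot\sigma_v\Big),
\]
whose expectation we denote by $\E_I$. Every $\mu_\Lambda^\tau$ has this form.

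Let $\Gamma(v)$ be the set of neighbors of $v$ in $H$. Given points $x_u\in B$ for $u\in\Gamma(v)$, we obtain an instance on $H-v$ by adding $\beta J_{uv}x_u$ to each $g_u$. We then say that $u$ \emph{sees} $x_u$. Let $I^{v,x}$ be the instance in which all neighbors see the same point $x$, and let $I^v=I^{v,0}$. Conditioning on $\sigma_v=s$ gives $I^{v,s}$. The marginal density of $\sigma_v$ is proportional to $e^{\Psi}$, where
\[
\Psi(x)=\Psi_{I,v}(x)=g_v\cdot x+\log\mathcal Z(I^{v,x})\qquad(x\in B).
\]
If $I_0,I_1$ are instances on $H$ with fields $g,g'$, then their linear interpolations $I_t$ are instances too, and
\begin{equation}\label{eq:interpolate}
\Psi_{I_1,v}(s)-\Psi_{I_0,v}(s)=\int_0^1\E_{I_t}\Big[\sum_w(g'_w-g_w)\cdot\sigma_w\,\Big|\,\sigma_v=s\Big]\,dt\qquad(s\in S).
\end{equation}

For a set $A$ of vertices, call a function $F$ of the spins \emph{$A$-Lipschitz} if it depends only on the spins in $A$ and is $1$-Lipschitz in each of them. When we pass to a subgraph, $A$ is tacitly intersected with its vertex set. For a probability measure $\mu$ on $S$ and $x\in B$, let $\mu_x$ be the probability measure proportional to $e^{\beta x\cdot\sigma}\mu(d\sigma)$.

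Let $F$ be $A$-Lipschitz, let $X(s)=\E_I[F\mid\sigma_v=s]$, and fix $s,s'\in S$. Order $\Gamma(v)$. Let $I_u$ be the instance on $H-v$ in which $u$ sees $0$, the earlier neighbors see $s'$ and the later ones see $s$. Let $\mu^u$ be the marginal of $\sigma_u$ in $I_u$. Let $F'$ be $F$ with $\sigma_v$ set to $s'$, and put $X_u(\sigma)=\E_{I_u}[F'\mid\sigma_u=\sigma]$. Replacing $s$ by $s'$ first in $F$ and then at one neighbor at a time gives
\begin{equation}\label{eq:telescope}
|X(s)-X(s')|\le \mathbf 1_{v\in A}|s-s'|+\sum_{u\in\Gamma(v)}\big|\mu^u_{J_{uv}s}(X_u)-\mu^u_{J_{uv}s'}(X_u)\big| .
\end{equation}

\subsection{Construction of a majorant}

A \emph{rooted graph} is a pair $(H,v)$, with $H$ as above and $\deg_Hv\le d$. If $u$ is a neighbor of any vertex $v$, then $(H-v,u)$ is a rooted graph. Given $K,L\ge1$, define $p$ and $\delta$ by
\[
1-\frac1p=\frac{18K}{d},\qquad \delta=\exp\Big(-\frac d{4000K}\Big).
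\]
For rooted graphs $(H,v)$ and vertex sets $A$ we define numbers $U(H,v,A)\ge 0$ by recursion on $|V(H)|$:
\begin{align}
\phi(H,v,u)&=d^{-2}\,U(H-v,u,\Gamma(v)\setminus\{u\}),\qquad \phi(H,v)=\sum_{u\in\Gamma(v)}\phi(H,v,u),\notag\\
\ell(H,v,u)&=0.85\,\phi(H-v,u)+L\,\phi(H,v,u),\notag\\
U(H,v,A)&=\mathbf 1_{v\in A}+e^{-2\delta}\Big(\frac1d\sum_{u\in\Gamma(v)}\big(e^{\ell(H,v,u)}\,U(H-v,u,A)\big)^p\Big)^{1/p}.\label{eq:U}
\end{align}
These numbers do not depend on the fields. Informally, $\phi(H,v)$ is the weight of the cycles through $v$, and $\ell$ is the loss that cycles cause on one edge. Recursions in $\ell^p$ norms over self-avoiding paths also appear in~\cite{SSSY}.

\begin{prop}\label{prop:contraction}
There exist $K,L\ge1$ such that the following holds for all large $d$. If $d\theta\le e^{-2\delta}$, then for every rooted graph $(H,v)$, every instance $I$ on $H$ and every $A$-Lipschitz function $F$,
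\[
\Lip\big(\E_I[F\mid\sigma_v=\cdot\,]\big)\le2\,U(H,v,A).
\]
\end{prop}

\begin{prop}\label{prop:paths}
Let $K,L\ge1$. For all large $d$, every rooted graph $(H,v)$ and every $A$,
\[
U(H,v,A)\le4\delta^{-2}\exp(-\delta\dist_H(v,A)).
\]
\end{prop}

\subsection{Proof of Theorem~\ref{thm:ssm}}

The two boundary conditions give instances on $H=G[\Lambda]$. Their fields differ only on a set $A$ at distance at least $n$ from $v$, and by~\eqref{eq:beta} they differ by at most $8$ at each vertex.

Let $F$ be $A$-Lipschitz and apply~\eqref{eq:telescope} to any instance on $H$. The derivative of $\mu_x(X_u)$ in a unit direction $e$ is $\beta\Cov_{\mu_x}(\sigma^e,X_u)$, which is at most $\beta\Lip(X_u)$ in absolute value. The two propositions give
\[
\Lip(X)\le\beta\sum_{u\in\Gamma(v)}2\,U(H-v,u,A)\le C\delta^{-2}e^{-\delta n}.
\]
By~\eqref{eq:interpolate}, the logarithm of the ratio of the two marginal densities has oscillation at most $C\delta^{-2}e^{-\delta n}$. The total variation distance is at most this oscillation. \qed

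\subsection{The limit $d\to\infty$}

For $h\in\R^N$ let $\pi_h$ be the probability measure on $S$ with density proportional to $e^{h\cdot\sigma}$. We write $\Var_h$ and $\Cov_h$ for its variance and covariance. The divergence theorem gives
\begin{equation}\label{eq:ball}
\frac{\int_Be^{h\cdot x}\,dx}{\int_Se^{h\cdot\sigma}\,d\sigma}=\frac{\theta(|h|)}{|h|}=\pi_h\big((\sigma^e)^2\big)\qquad\text{for unit vectors }e\perp h,
\end{equation}
where the middle term is read as $1/N$ at $h=0$.

For linear functions, the bound $1/N$ in the next lemma is due to Dyson, Lieb and Simon~\cite{DLS}. The integration by parts in its proof is a form of the weighted Reilly formula, as used for Steklov eigenvalues by Xia and Xiong~\cite{XX}.

\begin{lemma}\label{lem:variance}
Let $N\ge2$, $h\in\R^N$, and let $Y:S\to\R$ be $1$-Lipschitz. Then
\[
\Var_h(Y)\le\frac{\theta(|h|)}{|h|}\le\frac1N-\frac{|h|^2}{N^2(N+2)Z(|h|)}.
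\]
\end{lemma}

\begin{proof}
After extending and mollifying, we may assume that $Y$ is smooth on $\R^N$, with $|\nabla Y|\le1$ and $\pi_h(Y)=0$. Let $w=e^{h\cdot x}$. The Neumann problem $\operatorname{div}(w\nabla f)=0$ in $B$, $\partial_nf=Y$ on $S$, has a solution that is smooth up to the boundary. The equation has constant coefficients after division by $w$, so each $\partial_if$ satisfies it as well. Integrating by parts twice,
\begin{align*}
0\le\int_B\frac{1-|x|^2}2\sum_{i,j}(\partial_{ij}f)^2\,w
&=\int_B\sum_{i,j}x_j\,\partial_{ij}f\,\partial_if\,w\\
&=\int_B\nabla(x\cdot\nabla f-f)\cdot\nabla f\,w=\int_SY^2w-\int_B|\nabla f|^2w .
\end{align*}
Therefore
\[
\int_SY^2w=\int_B\nabla Y\cdot\nabla f\,w\le\Big(\int_Bw\Big)^{1/2}\Big(\int_SY^2w\Big)^{1/2},
\]
and~\eqref{eq:ball} gives the first inequality. For the second, put $t=|h|$. In polar coordinates the ratio in~\eqref{eq:ball} is $\int_0^1\rho^{N-1}Z(t\rho)\,d\rho/Z(t)$. The power series of $Z$ has non-negative coefficients, so $Z(t)-Z(t\rho)\ge(1-\rho^2)t^2/(2N)$. Integrating gives the claim.
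\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mf}]
Let $Y$ be $1$-Lipschitz. The derivative of $\pi_h(Y)$ in a unit direction $e$ is $\Cov_h(\sigma^e,Y)$, which is at most $1/N$ by Lemma~\ref{lem:variance}. So the Wasserstein distance satisfies $W_1(\pi_h,\pi_{h'})\le|h-h'|/N$. The law of $\sigma_v$ given the other spins $\tau$ is $\pi_h$ with $h=g_v+\sum_u\beta_{uv}\tau_u$. Replacing $\tau$ by $\tau'$ moves it by at most $\sum_uC_{vu}|\tau_u-\tau'_u|$ in $W_1$, where $C_{vu}=|\beta_{uv}|/N$. Dobrushin's theorem~\cite{Dob} states that such a bound with $\sup_v\sum_uC_{vu}<1$ implies uniqueness. The constant is optimal because $\Delta\beta_c\to N$ as $\Delta\to\infty$.
\end{proof}

To return to finite degree we need a remainder term.

\begin{lemma}\label{lem:stability}
Let $Y$ be $1$-Lipschitz and let $e$ be a unit vector. Put $D=1/N-\langle\sigma^eY\rangle$ and $W=Y-\langle Y\rangle-\sigma^e$. Then $\langle W^2\rangle\le2D$, and for $|h|\le4$,
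\[
\Cov_h(\sigma^e,Y)\le\frac1N-c\,(|h|^2+D).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:variance}, $\langle W^2\rangle=\Var_0(Y)-2\langle\sigma^eY\rangle+1/N\le2D$. Since $\langle\sigma^eW\rangle=-D$,
\[
\Cov_h(\sigma^e,Y)=\Var_h(\sigma^e)+\Cov_h(\sigma^e,W)\le\frac1N-D+C|h|\sqrt D\le\frac1N-\frac D2+C|h|^2 .
\]
Lemma~\ref{lem:variance} and Cauchy--Schwarz also give $\Cov_h(\sigma^e,Y)\le1/N-c|h|^2$. Take a convex combination of the two bounds, with a small constant weight on the first.
\end{proof}

\section{Contraction at finite degree}\label{sec:contraction}

In this section we prove Proposition~\ref{prop:contraction}. We treat a single edge, then describe the marginals, and then carry out the induction.

\subsection{A single edge}

At finite degree the contribution of an edge contains a term that is linear in $h$, which the gain $c|h|^2$ cannot absorb. We carry this term along as a weight in the Lipschitz condition. Put
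\[
\theta_2=1-\frac{N\theta}\beta,\qquad\lambda_1=\frac{\theta_2-\theta^2}{2\theta},\qquad\lambda_2=\frac{\theta_2}\theta .
\]
The expansion of $\theta$ gives $\lambda_1=O(\beta)$ and $\lambda_2=\beta/(N+2)+O(\beta^3)$. By~\eqref{eq:beta},
\begin{equation}\label{eq:lambda}
|\lambda_1|\le C/d,\qquad0\le\lambda_2\le0.7/d .
\end{equation}

\begin{lemma}\label{lem:edge}
Let $\mu$ have density proportional to $e^{h\cdot\sigma+R(\sigma)}$, where $|h|\le4$ and $R$ is continuous, and put $r=\|R\|_\infty$. Let $b\in\R^N$, and suppose that $\beta$, $r$ and $|b|$ are below a sufficiently small constant. Let $X:S\to\R$ satisfy
\[
|X(\sigma)-X(\sigma')|\le|\sigma-\sigma'|\,e^{b\cdot(\sigma+\sigma')}.
\]
Then for distinct $s,s'\in S$, with $e=(s-s')/|s-s'|$ and $\zeta=s+s'$,
\[
\frac{|\mu_s(X)-\mu_{s'}(X)|}{\theta\,|s-s'|}\le\exp\Big((\lambda_1h+\lambda_2b)\cdot\zeta-c|h|^2+\big\langle(N(\sigma^e)^2-1)R\big\rangle+C(|b|^2+\beta r+r^2)\Big).
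\]
\end{lemma}

\begin{proof}
The M\"obius map $M_b(\sigma)=(1-|b|^2)(\sigma-b)/|\sigma-b|^2-b$ is a diffeomorphism of $S$ within $O(|b|)$ of the identity in $C^1$. It satisfies $M_b(\sigma)=\sigma+2(b\cdot\sigma)\sigma-2b+O(|b|^2)$ and
\[
\frac{|M_b(\sigma)-M_b(\sigma')|}{|\sigma-\sigma'|}=\frac{1-|b|^2}{|\sigma-b|\,|\sigma'-b|}=e^{b\cdot(\sigma+\sigma')+O(|b|^2)} .
\]
At the cost of a factor $e^{C|b|^2}$ we may thus assume that $X=Y\circ M_b$ with $Y$ $1$-Lipschitz. Since we may replace $X$ by $-X$, it is enough to bound $\mu_s(X)-\mu_{s'}(X)$ from above.

Let $\nu_{\beta,h,R}$ be the density of $(\mu_s-\mu_{s'})/(\beta|s-s'|)$ with respect to the uniform distribution. It is the average, over $x$ in the segment $[s',s]$, of the density of $(\sigma^e-\mu_x(\sigma^e))\mu_x$. This description extends to $\beta=0$. It shows that $\nu_{\beta,h,R}$ is a smooth function of $(\beta,h,R)$ in the supremum norm, and that $\nu_{\beta,h,0}$ is smooth in $\sigma$, with bounds uniform in $s,s'$. Note that $\langle Y\nu_{0,h,0}\rangle=\Cov_h(\sigma^e,Y)$ and $\nu_{0,0,0}=\sigma^e$.

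Let $\tilde\nu$ be the density of the push-forward of $\nu_{\beta,h,R}$ under $M_b$. We have to bound $\langle Y\tilde\nu\rangle$. With $D,W$ as in Lemma~\ref{lem:stability}, it equals $\langle W\tilde\nu\rangle+\langle\sigma^e\tilde\nu\rangle$, because $\langle\tilde\nu\rangle=0$.

\emph{The first term.} By smoothness, uniformly on $S$,
\[
\tilde\nu=\nu_{0,h,0}+\nu_{\beta,0,0}-\sigma^e+O(\beta|h|+|b|+r).
\]
The reflection $\sigma\mapsto\sigma^*=\sigma-2\sigma^ee$ exchanges $s$ and $s'$. So the function
\[
\nu_{\beta,0,0}=\frac{e^{\beta s\cdot\sigma}-e^{\beta s'\cdot\sigma}}{\beta|s-s'|Z(\beta)}
\]
is odd under it. Where $\sigma^e\ge0$ we have $\nu_{\beta,0,0}\ge e^{-2\beta}\sigma^e$, and also $W(\sigma)-W(\sigma^*)\le0$ since $Y$ is $1$-Lipschitz. Hence $\langle W\nu_{\beta,0,0}\rangle\le e^{-2\beta}\langle W\sigma^e\rangle=-e^{-2\beta}D$, and
\begin{equation}\label{eq:first}
\langle W\tilde\nu\rangle\le\Cov_h(\sigma^e,W)+2\beta D+C\sqrt D\,(\beta|h|+|b|+r).
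\end{equation}

\emph{The second term.} Let $Q(\beta,h,b,R)=\langle\sigma^e\tilde\nu\rangle=\langle(e\cdot M_b)\,\nu_{\beta,h,R}\rangle$, a smooth function. Under $\pi_{\beta s}$ the spin has mean $\theta s$ and, by~\eqref{eq:ball}, second moment matrix $(\theta/\beta)\mathrm{Id}+\theta_2ss^T$. Moreover $e\cdot(ss^T-s's'^T)y=\frac12|s-s'|\,\zeta\cdot y$ for all $y$. At the point $(\beta,0,0,0)$ we therefore have
\[
Q=\frac\theta\beta,\qquad\nabla_hQ=\frac{\theta_2-\theta^2}{2\beta}\,\zeta=\frac\theta\beta\lambda_1\zeta,\qquad\nabla_bQ=\frac{\theta_2}\beta\,\zeta=\frac\theta\beta\lambda_2\zeta .
\]
Since $Q(0,h,0,R)=\Var_\mu(\sigma^e)$, the derivative at $(\beta,0,0,0)$ in the direction $R$ is $\langle((\sigma^e)^2-1/N)R\rangle+O(\beta r)$. The Hessian in $h$ of $Q(\beta,h,0,0)-Q(0,h,0,0)$ is $O(\beta)$. Taylor's theorem now gives
\begin{multline}\label{eq:second}
\langle\sigma^e\tilde\nu\rangle=\Var_h(\sigma^e)-\frac1N+\frac\theta\beta\big(1+(\lambda_1h+\lambda_2b)\cdot\zeta\big)+\Big\langle\Big((\sigma^e)^2-\frac1N\Big)R\Big\rangle\\
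+O\big(\beta|h|^2+\beta r+(|h|+|b|+r)(|b|+r)\big).
\end{multline}

Add~\eqref{eq:first} and~\eqref{eq:second}. By Lemma~\ref{lem:stability}, $\Cov_h(\sigma^e,W)+\Var_h(\sigma^e)-1/N\le-c(|h|^2+D)$. As $\beta$ is small, half of this gain absorbs all error terms containing $h$ or $D$, at the cost of $C(|b|^2+r^2)$. Finally divide by $\theta/\beta=1/N+O(\beta^2)$ and use $1+y\le e^y$.
\end{proof}

\subsection{The shape of the marginals}

For an instance $I$ on a rooted graph $(H,v)$, decompose the restriction of $\Psi=\Psi_{I,v}$ to $S$ as
\[
\Psi(\sigma)=\langle\Psi\rangle+h\cdot\sigma+R(\sigma),\qquad h=N\langle\sigma\Psi\rangle .
\]
We call $R$ the \emph{non-affine part} of $\Psi$. It depends linearly on $\Psi$, and its supremum norm is at most $C$ times the distance from $\Psi$ to any affine function. In particular $\|R\|_\infty\le C\sup_B\|\nabla^2\Psi\|$. Differentiation gives
\begin{equation}\label{eq:hessian}
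|\nabla\Psi|\le\beta\Delta\le4,\qquad\nabla^2\Psi(x)=\beta^2\Cov_{I^{v,x}}\Big(\sum_{u\in\Gamma(v)}J_{uv}\sigma_u\Big).
\end{equation}
By the divergence theorem $h$ is the average of $\nabla\Psi$ over $B$, so $|h|\le4$. We write $h(I,v)$ for $h$ and set
\[
r(I,v)=\|R\|_\infty,\qquad\eps(I,v)=|h(I,v)|^2+r(I,v),\qquad\bar\eps(I,v)=\frac1d\sum_{u\in\Gamma(v)}\eps(I^v,u).
\]

The next lemma shows that all marginals are close to measures $\pi_h$. Its first step is an estimate of the type used by Chatterjee~\cite{Cha} to derive mean-field equations.

\begin{lemma}\label{lem:apriori}
We have $r(I,v)=O(d^{-1/6})$. In particular $\eps(I,v)\le17$.
\end{lemma}

\begin{proof}
Consider any instance. Let $\eta_u=g_u+\beta\sum_{w\in\Gamma(u)}J_{uw}\sigma_w$, so that $|\eta_u|\le4$, and let $m(h)$ be the mean of $\pi_h$. The vector $\xi_u=\sigma_u-m(\eta_u)$ has mean zero given the other spins. For $w\ne u$, changing $\sigma_u$ moves $\xi_w$ by $O(\beta)$, so $\E[\xi_u\cdot\xi_w]=O(\beta)$. Hence for every set $A$ of at most $\Delta$ vertices and every choice of signs,
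\[
\E\Big|\beta\sum_{u\in A}\pm\xi_u\Big|=O(d^{-1/2}).
\]
By Lemma~\ref{lem:variance} the derivative of $m$ at $h$ has norm at most $(1-c|h|^2)/N$ for $|h|\le4$. The mean of $|h|^2$ over a segment of length $t$ is at least $t^2/12$. So $N|m(\eta)-m(\eta')|\le\psi(|\eta-\eta'|)$ for $|\eta|,|\eta'|\le4$, where $\psi(t)=t-ct^3$. We take $c$ so small that the concave function $\psi$ is increasing on $[0,8]$.

Let primes denote an independent sample and put $y=\max_u\E|\eta_u-\eta'_u|$. By Jensen's inequality and~\eqref{eq:beta},
\begin{equation}\label{eq:conc}
\E\Big|\beta\sum_{u\in A}\pm(\sigma_u-\sigma'_u)\Big|\le\frac{\beta\Delta}N\psi(y)+O(d^{-1/2})\le y-cy^3+O(d^{-1/2}).
\end{equation}
Taking $A=\Gamma(u)$ for a vertex $u$ that attains $y$ gives $y=O(d^{-1/6})$. The random variable in~\eqref{eq:conc} is at most $8$, so the covariance matrix of $\beta\sum_{u\in A}\pm\sigma_u$ has norm $O(d^{-1/6})$. Apply this to $I^{v,x}$ and use~\eqref{eq:hessian}.
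\end{proof}

We can now state the induction hypothesis. Fix a set $A$. For a rooted graph $(H,v)$ and $u\in\Gamma(v)$ put
\[
V_u=e^{\ell(H,v,u)}\,U(H-v,u,A),\qquad\omega_u=V_u\Big/\sum_{w\in\Gamma(v)}V_w,
\]
with $\omega=0$ if the sum vanishes. These weights do not depend on the fields. Define recursively
\[
b(I,v)=\sum_{u\in\Gamma(v)}\omega_uJ_{uv}\big(\lambda_1h(I^v,u)+\lambda_2\,b(I^v,u)\big).
\]
By~\eqref{eq:lambda}, $|b(I,v)|=O(1/d)$. Let $\kappa=1+d^{-1/2}$. We denote by $(\mathrm P_n)$ the following statement.

\begin{quote}
For every rooted graph $(H,v)$ with at most $n$ vertices, every instance $I$ on $H$, every $A$ and every $A$-Lipschitz $F$, the function $X=\E_I[F\mid\sigma_v=\cdot\,]$ satisfies
\begin{equation}\label{eq:P}
|X(s)-X(s')|\le\kappa\,U(H,v,A)\,|s-s'|\exp\Big(b\cdot(s+s')-K|b|^2-\frac Kd\,\bar\eps\Big),
\end{equation}
where $b=b(I,v)$ and $\bar\eps=\bar\eps(I,v)$.
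\end{quote}

The exponent in~\eqref{eq:P} is $O(K/d)$. So $(\mathrm P_n)$ gives $\Lip(X)\le(1+o(1))U(H,v,A)$, and Proposition~\ref{prop:contraction} follows once $(\mathrm P_n)$ is known for all $n$. The constants $C$ in the next two lemmas do not depend on $K$, $L$ or $n$.

\begin{lemma}\label{lem:sensitivity}
Assume $(\mathrm P_n)$ and let $(H,v)$ have at most $n$ vertices. Let $I,I'$ be instances on $H$ whose fields differ only on a set $A'$, and by at most $2\beta$ at each vertex. Then the oscillation of $\Psi_{I,v}-\Psi_{I',v}$ on $S$ and the quantities
\[
|h(I,v)-h(I',v)|,\qquad|\eps(I,v)-\eps(I',v)|,\qquad|b(I,v)-b(I',v)|
\]
are all at most $C\beta\,U(H,v,A')$. Here $b$ may be defined with respect to any set $A$.
\end{lemma}

\begin{proof}
The bound on the oscillation follows from~\eqref{eq:interpolate} and $(\mathrm P_n)$. It implies the bounds for $h$ and $\eps$. Let $C_1$ be the constant for $h$, and let $|\lambda_1|\le C_2/d$. We prove the bound for $b$ with the constant $C_3=5C_1C_2$, by induction on $|V(H)|$. By~\eqref{eq:U}, $U(H-v,u,A')\le1.1\,d\,U(H,v,A')$ for each neighbor $u$. Hence
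\[
|b(I,v)-b(I',v)|\le\frac{C_1C_2+0.7C_3}d\,\beta\max_{u}U(H-v,u,A')\le C_3\beta\,U(H,v,A').\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:shape}
Assume $(\mathrm P_n)$, let $(H,v)$ have at most $n$ vertices and let $I$ be an instance on $H$. Let $R$ be the non-affine part of $\Psi_{I,v}$, and write $\phi=\phi(H,v)$ and $\bar\eps=\bar\eps(I,v)$. Then for every unit vector $e$,
\[
\|R\|_\infty\le C\phi+\frac Cd\,\bar\eps,\qquad\big\langle(N(\sigma^e)^2-1)R\big\rangle\le\Big(\frac{2(N-1)}{N+2}+o(1)\Big)\phi+\frac Cd\,\bar\eps .
\]
\end{lemma}

\begin{proof}
Write $\Psi=\Psi_{\rm tree}+\Psi_{\rm cyc}$ on $B$, where
\[
\Psi_{\rm tree}(x)=g_v\cdot x+\sum_{u\in\Gamma(v)}\log\E_{I^v}\exp(\beta J_{uv}\,x\cdot\sigma_u).
\]

\emph{The tree part.} Let $h_u=h(I^v,u)$ and $\eps_u=\eps(I^v,u)$. The density of $\sigma_u$ in $I^v$ is $1+h_u\cdot\sigma+f(\sigma)$, with $\langle f\rangle=0$ and $\|f\|_\infty\le C\eps_u$. So for $s\in S$,
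\[
\frac{\E_{I^v}\exp(\beta s\cdot\sigma_u)}{Z(\beta)}=1+\theta\,h_u\cdot s+\frac{\beta\langle\sigma f\rangle\cdot s}{Z(\beta)}+O(\beta^2\eps_u).
\]
The linear terms are $O(\beta\sqrt{\eps_u})$, so the logarithm is within $O(\beta^2\eps_u)$ of a linear function. Summing over $u$, the non-affine part of $\Psi_{\rm tree}$ has norm at most $C\bar\eps/d$.

\emph{The cycle part.} Put $\chi_u=U(H-v,u,\Gamma(v)\setminus\{u\})$, so that $\sum_u\chi_u=d^2\phi$. Fix $x\in B$ and a unit vector $e$. Let $I^{[u]}$ be the instance on $H-v$ in which $u$ sees $x$ and the other neighbors see $0$. Let $F_u=\sum_{w\in\Gamma(v)\setminus\{u\}}J_{uv}J_{wv}\sigma_w^e$. By~\eqref{eq:hessian},
\[
\partial_e^2\Psi_{\rm cyc}(x)=\beta^2\sum_u\Cov_{I^{v,x}}(\sigma_u^e,F_u)+\beta^2\sum_u\big(\Var_{I^{v,x}}(\sigma_u^e)-\Var_{I^{[u]}}(\sigma_u^e)\big).
\]
By Lemma~\ref{lem:sensitivity} the terms of the second sum are $O(\beta\chi_u)$. In the first sum we may replace $F_u$ by its conditional expectation given $\sigma_u$, whose Lipschitz constant is at most $(1+o(1))\chi_u$. By Lemma~\ref{lem:apriori} the marginal density of $\sigma_u$ is within a factor $1+o(1)$ of that of some $\pi_h$. Lemma~\ref{lem:variance} and Cauchy--Schwarz then bound the covariance by $(1+o(1))\chi_u/N$ in absolute value. With~\eqref{eq:beta} we obtain, in operator norm,
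\begin{equation}\label{eq:cyc}
\sup_B\|\nabla^2\Psi_{\rm cyc}\|\le(1+o(1))\,N\phi .
\end{equation}
This proves the first claim.

For a smooth function $f$ on $B$, two integrations by parts give
\[
\int_S(\sigma^e)^2f=\int_Bf+\frac12\int_B(1-|x|^2)\,\partial_e^2f .
\]
Multiply by $N$ and subtract the sum of these identities over an orthonormal basis. Since $\frac12\int_B(1-|x|^2)=|S|/(N(N+2))$, we get
\[
\big\langle(N(\sigma^e)^2-1)f\big\rangle=\frac1{N(N+2)}\int_B\big(N\partial_e^2f-\tr\nabla^2f\big)\,d\varpi,
\]
where $\varpi$ is the probability measure proportional to $(1-|x|^2)\,dx$. The integrand is at most $2(N-1)\|\nabla^2f\|$, and the left side depends only on the non-affine part of $f$. Taking $f=\Psi_{\rm cyc}$ and using~\eqref{eq:cyc} proves the second claim.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:contraction}}

We prove $(\mathrm P_n)$ by induction, the statement $(\mathrm P_0)$ being empty. Assume $(\mathrm P_n)$ and let $(H,v)$ have $n+1$ vertices. Fix $I,A,F$ and distinct $s,s'$, and put $\zeta=s+s'$. We use the notation of~\eqref{eq:telescope}, and we write $T_u$ for the term of the sum there that belongs to $u$, divided by $\kappa\theta|s-s'|$.

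Let $h_u,\eps_u,b_u$ be the quantities associated with $(I^v,u)$, and let $h'_u,r'_u,\eps'_u,\bar\eps'_u,b'_u$ be those associated with $(I_u,u)$. Write $\phi_u=\phi(H-v,u)$ and $U_u=U(H-v,u,A)$, and put
\[
z_u=J_{uv}(\lambda_1h_u+\lambda_2b_u),\qquad z'_u=J_{uv}(\lambda_1h'_u+\lambda_2b'_u).
\]

\emph{Step 1: one neighbor.} Apply $(\mathrm P_n)$ to $X_u$, and then Lemma~\ref{lem:edge} to the points $J_{uv}s$ and $J_{uv}s'$. We use Lemma~\ref{lem:shape} for $(I_u,u)$, the bound $r'_u=o(1)$, and the fact that $2(N-1)/(N+2)\le0.8$. The result is
\[
T_u\le U_u\exp\Big(z'_u\cdot\zeta-c|h'_u|^2+(0.8+o(1))\phi_u-(K-C_0)\Big(|b'_u|^2+\frac{\bar\eps'_u}d\Big)\Big)
\]
for a constant $C_0$ depending only on $N$. We fix $K=C_0+1$ and put $M=36K$. By Lemma~\ref{lem:shape}, $(M/d)\,r'_u\le o(1)(\phi_u+\bar\eps'_u/d)$. So for large $d$,
\[
T_u\le U_u\exp\Big(z'_u\cdot\zeta+0.85\,\phi_u-\frac Md\big(\eps'_u+|b'_u|^2\big)\Big).
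\]

\emph{Step 2: removing the dependence on $s$ and $s'$.} The fields of $I_u$ and $I^v$ differ only on $\Gamma(v)\setminus\{u\}$, and by $\beta$ at each vertex. By Lemma~\ref{lem:sensitivity}, the primed and unprimed versions of $h_u,\eps_u,b_u$ differ by at most $C\beta d^2\phi(H,v,u)$. In the last exponent they have coefficients $O(M/d)$. Removing the primes therefore changes it by at most $CM\phi(H,v,u)$. We fix $L\ge 1$ to be at least this constant $CM$. With $G_u=\eps_u+|b_u|^2$ we obtain
\begin{equation}\label{eq:Tu}
T_u\le V_u\exp\Big(z_u\cdot\zeta-\frac MdG_u\Big).
\end{equation}

\emph{Step 3: summing over the neighbors.} Put $\bar V=\frac1d\sum_uV_u$ and $\|V\|_p=(\frac1d\sum_uV_u^p)^{1/p}$, and write $b=b(I,v)$ and $\bar\eps=\bar\eps(I,v)$. We claim that
\begin{equation}\label{eq:sum}
\frac1d\sum_uT_u\le\|V\|_p\exp\Big(b\cdot\zeta-K|b|^2-\frac Kd\,\bar\eps\Big).
\end{equation}
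We may assume that $\bar V>0$. Let $\E_\omega$ denote the average over $u$ with weights $\omega_u=V_u/(d\bar V)$. We have $b=\E_\omega z_u$, $G_u\le C$ and $|z_u|^2\le Cd^{-2}G_u$. In particular $|b|^2\le Cd^{-2}\,\E_\omega G_u$. Using $e^y\le1+y+y^2$ for $|y|\le1$ in~\eqref{eq:Tu}, we find for large $d$ that
\begin{equation}\label{eq:avg}
\frac1d\sum_uT_u\le\bar V\Big(1+b\cdot\zeta-\frac{3M}{4d}\,\E_\omega G_u\Big)\le\bar V\exp\Big(b\cdot\zeta-K|b|^2-\frac{18K}d\,\E_\omega\eps_u\Big).
\end{equation}

It remains to replace the weighted average $\E_\omega\eps_u$ by the unweighted average $\bar\eps$. Let $\mathcal D=\E_\omega\log(V_u/\bar V)$. By Jensen's inequality,
\[
\frac{\|V\|_p}{\bar V}=\Big(\E_\omega(V_u/\bar V)^{p-1}\Big)^{1/p}\ge\exp\Big(\frac{18K}d\,\mathcal D\Big).
\]
Since $e^{-y}\le1-y/18$ on $[0,17]$ and $\deg_Hv\le d$, Jensen's inequality also gives
\[
-\mathcal D-\E_\omega\eps_u=\E_\omega\log\frac{\bar Ve^{-\eps_u}}{V_u}\le\log\Big(\frac1d\sum_ue^{-\eps_u}\Big)\le-\frac{\bar\eps}{18}.
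\]
Inserting these two bounds into~\eqref{eq:avg} proves~\eqref{eq:sum}.

Finally, $\kappa$ times the exponential in~\eqref{eq:sum} is at least $1$ for large $d$. So~\eqref{eq:telescope} gives
\[
|X(s)-X(s')|\le\kappa\big(\mathbf 1_{v\in A}+d\theta\,\|V\|_p\big)|s-s'|\exp\Big(b\cdot\zeta-K|b|^2-\frac Kd\,\bar\eps\Big).
\]
As $d\theta\le e^{-2\delta}$, the first bracket is at most $U(H,v,A)$. None of the conditions on $d$ depended on $n$, so this completes the induction. \qed

\section{Decay of the majorant}\label{sec:paths}

In this section we prove Proposition~\ref{prop:paths}. The argument is combinatorial. We first compare $U$ with a sum over paths, and then bound that sum.

\subsection{Reduction to a sum over paths}

Put $w(H,v,u)=d^{-1}\exp\big(p(\ell(H,v,u)-\delta)\big)$. Give a self-avoiding path $P=(v_0,\dots,v_k)$ with $v_0=v$ the weight
\[
w(P)=\prod_{i=0}^{k-1}w\big(H-\{v_0,\dots,v_{i-1}\},v_i,v_{i+1}\big).
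\]
Let $W_k(H,v,A)$ be the total weight of such paths of length $k$ that end in $A$, and let $W=\sum_{k\ge0}W_k$. Equation~\eqref{eq:U} reads
\[
U(H,v,A)=\mathbf 1_{v\in A}+e^{-\delta}\Big(\sum_uw(H,v,u)\,U(H-v,u,A)^p\Big)^{1/p}.
\]
Minkowski's inequality and induction therefore give
\begin{equation}\label{eq:mink}
U(H,v,A)\le\sum_{k\ge0}e^{-\delta k}\,W_k(H,v,A)^{1/p}.
\end{equation}
In analogy with $\phi$, define
\[
q(H,v,u)=d^{-2}\,W(H-v,u,\Gamma(v)\setminus\{u\}),\qquad q(H,v)=\sum_{u\in\Gamma(v)}q(H,v,u).
\]

\begin{lemma}\label{lem:linear}
For large $d$,
\[
w(H,v,u)\le\frac{1-\delta/2}d\,\exp\big(0.9\,q(H-v,u)+2L\,q(H,v,u)\big).
\]
\end{lemma}

\begin{proof}
Apply H\"older's inequality to~\eqref{eq:mink}, and then use $W^{1/p}\delta^{1-1/p}\le W+\delta$. This gives
\[
U\le(2/\delta)^{1-1/p}\,W^{1/p}\le(2/\delta^2)^{1-1/p}(W+\delta).
\]
By the choice of $p$ and $\delta$, we have $(2/\delta^2)^{1-1/p}=e^{0.009}+o(1)\le1.01$. Hence $\phi(H,v,u)\le1.01\,(q(H,v,u)+\delta d^{-2})$ for all $H,v,u$. Since $p=1+o(1)$,
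\[
p\,\ell(H,v,u)\le0.9\,q(H-v,u)+2L\,q(H,v,u)+o(1)\,\delta .
\]
Finally $\exp(-p\delta+o(1)\delta)\le1-\delta/2$.
\end{proof}

\subsection{Bounding the sum over paths}

The next lemma sets the loss on a cycle against the step that would have closed it. The accounting is modelled on the decomposition of a walk into a self-avoiding path and erased loops~\cite{Lawler}.

\begin{lemma}\label{lem:mass}
For large $d$ and every rooted graph $(H,v)$, we have $W(H,v,V(H))\le2/\delta$.
\end{lemma}

\begin{proof}
Put $\eta=\delta/2$. Let $a_{H,v}(y)$ count the edges missing at $y$, that is, $a_{H,v}(v)=d-\deg_Hv$ and $a_{H,v}(y)=\Delta-\deg_Hy$ for $y\ne v$. Define
\[
T(H,v)=\sum_Pw(P)\Big(\eta+(1-\eta)\frac{a_{H,v}(\operatorname{end}P)}d\Big),
\]
where $P$ runs over all self-avoiding paths from $v$, including the path of length zero. We prove by induction on $|V(H)|$ that
\begin{equation}\label{eq:T}
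T(H,v)\le\exp(-0.9\,q(H,v)).
\end{equation}
This suffices, since $T(H,v)\ge\eta\,W(H,v,V(H))$.

For $u\in\Gamma(v)$ and $y\ne v$ we have $a_{H-v,u}(y)=a_{H,v}(y)+\mathbf 1_{y\in\Gamma(v)\setminus\{u\}}$. Write $q_u=q(H,v,u)$. Splitting off the first step gives
\[
T(H,v)=\eta+(1-\eta)\Big(1-\frac{\deg_Hv}d\Big)+\sum_{u\in\Gamma(v)}w(H,v,u)\big[T(H-v,u)-(1-\eta)\,d\,q_u\big].
\]
Each square bracket is a sum of non-negative terms. By induction $T(H-v,u)\le1$, so $q_u\le2/d$ and $e^{2Lq_u}\le1+4Lq_u$. The induction hypothesis also shows that the bracket multiplied by $\exp(0.9\,q(H-v,u))$ is at most $1-(1-\eta)dq_u$. By Lemma~\ref{lem:linear}, the term of the sum that belongs to $u$ is therefore at most
\[
\frac{1-\eta}d\,(1+4Lq_u)\big(1-(1-\eta)dq_u\big)\le\frac{1-\eta}d-0.9\,q_u
\]
for large $d$. Summing over $u$ gives $T(H,v)\le1-0.9\,q(H,v)$, which implies~\eqref{eq:T}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:paths}]
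We have $W_k(H,v,A)=0$ for $k<\dist_H(v,A)$, and $W_k(H,v,A)^{1/p}\le2/\delta$ for all $k$ by Lemma~\ref{lem:mass}. Now use~\eqref{eq:mink} and $1/(1-e^{-\delta})\le2/\delta$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Our argument leaves open the window $1-e^{-c\Delta}<(\Delta-1)\theta(\beta)\le1$. Fields in the side branches of a path can distort the marginals along it, and this forced us to take $p>1$ in~\eqref{eq:U}. A family of cycles of weight $q$ then causes a loss of roughly $q^{1/p}$ and a gain of $q$. The gain is large enough unless $q$ is exponentially small in $d$, and in that case we pay for the loss with $\delta$. We expect that uniqueness holds for all $\beta\le\beta_c$.

The restriction to $N\le3$ comes from the constant $2(N-1)/(N+2)$ in Lemma~\ref{lem:shape}, which has to be less than $1$. That constant allows correlations around cycles to be positive in one direction and negative in all the others. For $N\ge4$ one would have to limit this behavior, and we only obtain Theorem~\ref{thm:mf}, which gives the leading term $N/\Delta$ of the threshold. For small $\Delta$ the marginals need not be close to the measures $\pi_h$, and a different argument seems to be required.

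\begin{thebibliography}{BBBR23}

\bibitem[AS80]{AS} M.~Aizenman and B.~Simon. Local Ward identities and the decay of correlations in ferromagnets. \emph{Comm. Math. Phys.} 77, 1980.

\bibitem[BB19]{BB} R.~Bauerschmidt and T.~Bodineau. A very simple proof of the LSI for high temperature spin systems. \emph{J. Funct. Anal.} 276, 2019.

\bibitem[BBBR23]{BBBR} F.~Bencs, D.~de Boer, P.~Buys, and G.~Regts. Uniqueness of the Gibbs measure for the anti-ferromagnetic Potts model on the infinite $\Delta$-regular tree for large $\Delta$. \emph{J. Stat. Phys.} 190, 2023.

\bibitem[BCF+26]{Boban} M.~Boban, X.~Chen, W.~Feng, H.~Guo, J.~Liu, K.~Liu, X.~Yang, and X.~Zhang. Optimal mixing of Glauber dynamics for multi-spin systems near the tree uniqueness threshold. arXiv:2612.26738.

\bibitem[Cha07]{Cha} S.~Chatterjee. Stein's method for concentration inequalities. \emph{Probab. Theory Related Fields} 138, 2007.

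\bibitem[DLS78]{DLS} F.~J. Dyson, E.~H. Lieb, and B.~Simon. Phase transitions in quantum spin systems with isotropic and nonisotropic interactions. \emph{J. Stat. Phys.} 18, 1978.

\bibitem[Dob70]{Dob} R.~L. Dobrushin. Prescribing a system of random variables by conditional distributions. \emph{Theory Probab. Appl.} 15, 1970.

\bibitem[Fis67]{Fisher} M.~E. Fisher. Critical temperatures of anisotropic Ising lattices. II. General upper bounds. \emph{Phys. Rev.} 162, 1967.

\bibitem[GK12]{GK} D.~Gamarnik and D.~Katz. Correlation decay and deterministic FPTAS for counting colorings of a graph. \emph{J. Discrete Algorithms} 12, 2012.

\bibitem[GMP05]{GMP} L.~A. Goldberg, R.~Martin, and M.~Paterson. Strong spatial mixing with fewer colors for lattice graphs. \emph{SIAM J. Comput.} 35, 2005.

\bibitem[Law80]{Lawler} G.~F. Lawler. A self-avoiding random walk. \emph{Duke Math. J.} 47, 1980.

\bibitem[Lev80]{Levin} S.~L. Levin. Application of Dobrushin's uniqueness theorem to $N$-vector models. \emph{Comm. Math. Phys.} 78, 1980.

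\bibitem[Lie80]{Lieb} E.~H. Lieb. A refinement of Simon's correlation inequality. \emph{Comm. Math. Phys.} 77, 1980.

\bibitem[Miz26]{Miz} C.~Mizgerd. The Glauber dynamics mixes rapidly on $(\Delta+2)$-colorings. arXiv:2612.51126.

\bibitem[MS13]{MS} E.~Mossel and A.~Sly. Exact thresholds for Ising--Gibbs samplers on general graphs. \emph{Ann. Probab.} 41, 2013.

\bibitem[PS99]{PS} R.~Pemantle and J.~E. Steif. Robust phase transitions for Heisenberg and other models on general trees. \emph{Ann. Probab.} 27, 1999.

\bibitem[Riv80]{Riv} V.~Rivasseau. Lieb's correlation inequality for plane rotors. \emph{Comm. Math. Phys.} 77, 1980.

\bibitem[Sim80]{Simon} B.~Simon. Mean field upper bound on the transition temperature in multicomponent ferromagnets. \emph{J. Stat. Phys.} 22, 1980.

\bibitem[Sly08]{Sly} A.~Sly. Uniqueness thresholds on trees versus graphs. \emph{Ann. Appl. Probab.} 18, 2008.

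\bibitem[Sok01]{Sokal} A.~D. Sokal. A personal list of unsolved problems concerning lattice gases and antiferromagnetic Potts models. \emph{Markov Process. Related Fields} 7, 2001.

\bibitem[SS14]{SS} A.~Sly and N.~Sun. Counting in two-spin models on $d$-regular graphs. \emph{Ann. Probab.} 42, 2014.

\bibitem[SS\v{S}Y17]{SSSY} A.~Sinclair, P.~Srivastava, D.~\v{S}tefankovi\v{c}, and Y.~Yin. Spatial mixing and the connective constant: optimal bounds. \emph{Probab. Theory Related Fields} 168, 2017.

\bibitem[Wei06]{Weitz} D.~Weitz. Counting independent sets up to the tree threshold. In \emph{Proc. 38th ACM Symposium on Theory of Computing}, 2006.

\bibitem[XX24]{XX} C.~Xia and C.~Xiong. Escobar's conjecture on a sharp lower bound for the first nonzero Steklov eigenvalue. \emph{Peking Math. J.} 7, 2024.

\end{thebibliography}

\end{document}
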